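\documentclass[secthm,seceqn]{elsart}
\usepackage{amsfonts}
\usepackage{amssymb}


\begin{document}
\begin{frontmatter}
\title{Algebraic Solutions of the Lam\'e Equation, via Three Half-Turns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A short proof is given of Maier's theorem on the finite projective
monodromy groups of the algebraic and Weierstrass forms of the Lam\'e
equation, including the assertion that all five of its alternatives occur.
[See R.~S. Maier, ``Algebraic solutions of the Lam\'e equation,
revisited'', {\em J.~Differential Equations\/} 198 (1) (2004), 16--34.]
The necessary conditions follow from Liouville's theorem and the order of a
product of three involutions.  Existence follows from the folding of a
spherical triangle, whose vertices are supplied by the involutions.  No use
is made of hypergeometric equations, Klein's pullback theorem, dessins
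d'enfants, or the classification of complex reflection groups.
\end{abstract}
\begin{keyword}
Lam\'e equation \sep projective monodromy group \sep finite monodromy \sep
algebraic solution \sep half-turn \sep spherical triangle
\MSC 34M15 \sep 33E10 \sep 34M35
\end{keyword}
\end{frontmatter}

\section{Introduction}

In its algebraic form, the Lam\'e equation is the equation $L_{\ell,B}u=0$
on ${\bf P}^1({\bf C})$, where
\begin{equation}
L_{\ell,B}=D^2+\frac{P'}{2P}\,D-\frac{\ell(\ell+1)x+B}{4P},
\qquad P=\prod_{i=1}^3(x-e_i).
\end{equation}
Here $D=d/dx$, the parameters $\ell,B$ are complex, and the $e_i$ are
distinct complex numbers with sum zero.  The equation is Fuchsian, with
exponents $0,1/2$ at each~$e_i$ and $-\ell/2,(\ell+1)/2$ at infinity.
Lifting it to the elliptic curve $E$ given by
$y^2=4P(x)=4x^3-g_2x-g_3$ produces the Weierstrass form
$L_{\ell,B,g_2,g_3}u=0$, which is singular only at the point~$O$ above
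infinity.  We write $G(L)$ for the projective monodromy group of an
operator~$L$.

We are concerned with the conditions under which all solutions are
algebraic, in the nonclassical case $2\ell\notin\bf Z$.
Baldassarri~\cite{Baldassarri81} restricted $\ell$ and $G(L_{\ell,B})$, and
Churchill~\cite{Churchill99} applied finite group theory to the Weierstrass
form.  Maier~\cite{Maier04} found an octahedral possibility that had been
overlooked.  His main result \cite[Thms.~3.1 and~5.1]{Maier04} lists five
alternatives for $\ell$ and the two groups, and asserts that each occurs.
His proof of necessity uses Klein's pullback theorem, a degree formula of
Baldassarri and Dwork, and the classical exclusion of cyclic and dihedral
groups, which is quoted.  His examples use Schwarz's list and, in one case,
a quintic map found by elimination.

Other treatments are available.  Li\c{t}canu~\cite{Litcanu04} obtained
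necessary conditions from the dessins d'enfants of Klein's pullback maps.
Beukers and van der Waall \cite[Thm.~4.4]{Beukers04} started from the fact
that the linear monodromy group is generated by three reflections.  They
drew up a list of candidate groups from the Shephard--Todd classification,
and found the values of~$\ell$ allowed by each (see also the account
in~\cite[Sec.~1]{Chou16}); their examples come from computations with
invariants.  Nakanishi~\cite{Nakanishi05} and Chou~\cite{Chou16} realized
every admissible $\ell>0$ by constructing dessins case by case.  Chou, Wang
and Wu~\cite{Chou24} went on to count the equations.  They used the
description of spherical tori due to Eremenko, Mondello and
Panov~\cite{Eremenko23}, together with an exhaustive list of triangles on
the Platonic solids.

The purpose of this paper is to prove Maier's theorem with much less.  The
projective monodromy group is generated by three involutions, and we show
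that everything can be read from their product~$d$.  Liouville's theorem
prevents $\langle d\rangle$ from being normal, after which the necessary
conditions (Theorems \ref{thm:main} and~\ref{thm:weier}) are remarks about
elements of order $3$, $4$ and~$5$.  The linear group is never identified.
Conversely, Proposition~\ref{prop:fold} turns any three half-turns of the
sphere into a Lam\'e equation, provided that four of their products are not
half-turns.  All five examples then come from multiplying permutations
(Section~\ref{sec:explicit}), without any rational map or triangle being
computed.

Several ideas are borrowed.  The starting point, three generators of order
two, is that of~\cite{Beukers04}, and the study of a product of two
solutions goes back to Hermite \cite[Chap.~XXIII]{Whittaker27}.  Our folded
triangle is the quotient by an involution of the torus glued from two
triangles in~\cite{Eremenko23}.  That its monodromy is generated by the
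half-turns about the midpoints of the sides is noted
in~\cite[Sec.~2]{Chou24}, and that these compose to a rotation through the
angle sum is classical spherical geometry.  We run this construction
backwards, from the group to the triangle, starting from a fixed point as
Goldman~\cite[Sec.~3.4]{Goldman03} does for hyperbolic tori with a cone
point.

\section{Preliminaries}
\label{sec:prelims}

Besides the local theory of regular singular points, we use four textbook
facts \cite{Forster81,Hille76,Klein56}, none of which is specific to the
Lam\'e equation.
\begin{itemize}
\item[(F1)] A Fuchsian equation has only algebraic solutions iff its
monodromy group is finite.
\item[(F2)] A finite subgroup of ${\it PGL}(2,{\bf C})$ is cyclic,
dihedral, or isomorphic to $A_4$, $S_4$ or~$A_5$.  The last two occur as
the rotation groups of the octahedron and icosahedron, acting on the unit
sphere $S^2\cong{\bf P}^1({\bf C})$.
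\item[(F3)] A compact Riemann surface of genus zero is isomorphic to
${\bf P}^1({\bf C})$.
\item[(F4)] The Schwarzian derivative
$\{\tau,x\}=(\tau''/\tau')'-\frac12(\tau''/\tau')^2$ is invariant under
M\"obius transformations of~$\tau$, and
$\{\tau,x\}=\{\tau,t\}(t')^2+\{t,x\}$.  The ratios of independent solutions
of $u''+{\mathcal A}u'+{\mathcal B}u=0$ are exactly the solutions of
\begin{equation}
\label{eq:schwarz}
\{\tau,x\}=2{\mathcal B}-{\mathcal A}'-{\mathcal A}^2/2.
\end{equation}
\end{itemize}

Take a base point on a large circle.  The monodromy group $M$ of
$L_{\ell,B}$ is generated by the monodromies $R_1,R_2,R_3$ of simple loops
around $e_1,e_2,e_3$, which we choose so that $R_1R_2R_3$ is the monodromy
of the circle.  Each $R_i$ has eigenvalues $1,-1$, so
\begin{equation}
R_i^2=1,\qquad \det R_i=-1.
\end{equation}
Hence $G=G(L_{\ell,B})$ is generated by three involutions $a,b,c$, the
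images of the~$R_i$.  Put $d=abc$.

If $2\ell\notin\bf Z$, there is a basis of solutions at infinity of the
form
\begin{equation}
\label{eq:basis}
u_1=x^{\ell/2}\bigl(1+O(1/x)\bigr),\qquad
u_2=x^{-(\ell+1)/2}\bigl(1+O(1/x)\bigr),
\end{equation}
the second factors being power series in~$1/x$.  These solutions are
eigenvectors of $R_1R_2R_3$, and the ratio of their eigenvalues is
$e^{2\pi i(\ell+1/2)}\neq\pm1$.  Thus $d^2\neq1$, and the only lines of
solutions fixed by~$d$ are ${\bf C}u_1$ and~${\bf C}u_2$.  If $d$ has
finite order~$m$, then $\ell+1/2$ is a fraction with denominator~$m$ in
lowest terms.  In particular,
\begin{equation}
\label{eq:orders}
\begin{array}{lcl}
m=3&\quad\Longrightarrow\quad&\ell\in{\bf Z}\pm1/6,\\
m=4&\quad\Longrightarrow\quad&\ell\in{\bf Z}\pm1/4,\\
m=5&\quad\Longrightarrow\quad&\ell\in{\bf Z}\pm1/10\ \mbox{ or }\
\ell\in{\bf Z}\pm3/10.
\end{array}
\end{equation}

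\begin{lem}
\label{lem:normal}
If $2\ell\notin\bf Z$, then $\langle d\rangle$ is not a normal subgroup
of~$G$.
\end{lem}

\begin{pf}
If it were, $G$ would permute its two fixed lines ${\bf C}u_1$
and~${\bf C}u_2$.  Continuation around~$e_i$ would then multiply $u_1u_2$
by a constant, which is $\pm1$ because $R_i^2=1$.  So $(u_1u_2)^2$ would be
single-valued.  It would even be entire, as all solutions are bounded near
the~$e_i$.  But by~(\ref{eq:basis}) it is nonzero and tends to zero at
infinity, contrary to Liouville's theorem. \qed
\end{pf}

The second lemma is the familiar fact that a Lam\'e equation can be
recognized from its exponent differences.

\begin{lem}
\label{lem:recognize}
Let $\theta>0$, and let $\tau$ be a multivalued, locally injective
meromorphic function on ${\bf C}\setminus\{e_1,e_2,e_3\}$ whose branches
are M\"obius transforms of one another.  Suppose that $\tau$ is a M\"obius
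transform of $t^{1/2}$ near each~$e_i$, and of $t^\theta$ near~$\infty$,
where $t$ is a local coordinate vanishing at the point in question.  Then
$\tau$ is a ratio of independent solutions of $L_{\ell,B}u=0$, for
$\ell=\theta-1/2$ and some $B\in\bf C$.
\end{lem}

\begin{pf}
The function $S=\{\tau,x\}$ is single-valued and holomorphic away from
the~$e_i$.  Since $\{t^\rho,t\}=(1-\rho^2)/(2t^2)$, the chain rule in~(F4)
gives
\begin{displaymath}
S=\frac{3}{8(x-e_i)^2}+O\Bigl(\frac1{x-e_i}\Bigr)\ \mbox{ at }e_i,
\qquad
S=\frac{1-\theta^2}{2x^2}+O\Bigl(\frac1{x^3}\Bigr)\ \mbox{ at }\infty.
\end{displaymath}
For $L_{\ell,B}$, the right-hand side of~(\ref{eq:schwarz}) is
\begin{displaymath}
S_B=\frac38\Bigl(\frac{P'}{P}\Bigr)^2-\frac{P''+\ell(\ell+1)x+B}{2P},
\end{displaymath}
which has the same expansions.  So $(S-S_0)P$ is entire and bounded, hence
constant.  Calling the constant $-B/2$, we have $S=S_B$. \qed
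\end{pf}

\section{Key Results}
\label{sec:results}

We begin with the necessary conditions for the algebraic form
\cite[Thm.~3.1]{Maier04}.

\begin{thm}
\label{thm:main}
All solutions of $L_{\ell,B}u=0$ are algebraic over ${\bf C}(x)$ iff
$G=G(L_{\ell,B})$ is finite.  If $G$ is finite and $2\ell\notin\bf Z$, then
either
\begin{enumerate}
\item $G\cong S_4$, and $\ell$ lies in ${\bf Z}\pm1/6$ or ${\bf Z}\pm1/4$;
or
\item $G\cong A_5$, and $\ell$ lies in ${\bf Z}\pm1/10$, ${\bf Z}\pm1/6$ or
${\bf Z}\pm3/10$.
\end{enumerate}
\end{thm}

\begin{pf}
The elements of $M$ have determinant $\pm1$, so at most four are scalars.
Hence $M$ is finite iff $G$ is, and (F1) gives the first statement.

Let $G$ be finite and $2\ell\notin\bf Z$, so that $d$ has order $m\ge3$.
In a cyclic or dihedral group, an element of order at least~$3$ generates a
normal subgroup, so Lemma~\ref{lem:normal} excludes these groups.  The
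group $A_4$ is not generated by involutions, since its involutions lie in
the Klein four-group.  By~(F2), either $G\cong S_4$ and $m\in\{3,4\}$, or
$G\cong A_5$ and $m\in\{3,5\}$.  Now apply~(\ref{eq:orders}). \qed
\end{pf}

The next proposition goes in the opposite direction.  A {\em half-turn\/}
is a rotation of ${\bf R}^3$ of order two.  A half-turn reverses every
vector perpendicular to its axis, and no other rotation reverses any
nonzero vector.

\begin{prop}
\label{prop:fold}
Let $\alpha,\beta,\gamma$ be half-turns such that none of $\alpha\beta$,
$\beta\gamma$, $\gamma\alpha$, $\alpha\beta\gamma$ is a half-turn.  Then
there is a Lam\'e operator with $\ell$ real such that
$G(L_{\ell,B})\cong\langle\alpha,\beta,\gamma\rangle$ and
$\alpha\beta\gamma$ is a rotation through $\pm2\pi(\ell+1/2)$.
\end{prop}

\begin{pf}
{\em The triangle.}  Let $p\in S^2$ be fixed by $\alpha\beta\gamma$, and
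put $q=\gamma p$ and $r=\beta q$, so that $p=\alpha r$.  No two of these
points are antipodal, because
\begin{displaymath}
\alpha\beta\,q=p,\qquad \beta\gamma\,p=r,\qquad \gamma\alpha\,r=q.
\end{displaymath}
So $p+q$, $q+r$, $r+p$ are nonzero, and span the axes of
$\gamma,\beta,\alpha$ respectively.  If $p,q,r$ lay in a plane through the
origin, so would the three axes.  Each of $\alpha,\beta,\gamma$ would then
reverse the normal to that plane, and so would $\alpha\beta\gamma$, which
is not a half-turn.  Hence $p,q,r$ are linearly independent.  They are the
vertices of a convex spherical triangle~$T$, and $\gamma,\beta,\alpha$ are
the half-turns about the midpoints of its sides $pq$, $qr$, $rp$.

{\em The folding.}  Fold each side at its midpoint, identifying each of its
points with its image under the corresponding half-turn.  As when a paper
triangle is folded into a tetrahedron, the result $X$ is a topological
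sphere.  It has one face, three seams, and four marked points: the three
midpoints, and the common image $v$ of $p,q,r$.

On the face, the inclusion in $S^2\cong{\bf P}^1({\bf C})$ is a chart.  At
an unmarked point of a seam, where $s$ is identified with $\gamma s$, say,
we get a chart by applying the identity to a half-disc at~$s$ and $\gamma$
to the matching half-disc at~$\gamma s$.  The transition maps are
rotations.  So $X$, less its marked points, is a Riemann surface, on which
the inclusion continues to a multivalued, locally injective meromorphic
function~$\tau$.  Crossing a seam changes the branch by the corresponding
half-turn, so the monodromy group of~$\tau$ is
$\langle\alpha,\beta,\gamma\rangle$.

{\em The marked points.}  A neighborhood of a midpoint is a sector of
angle~$\pi$ with its two radii identified.  Continuing $\tau$ around~$v$
lays the three corners of~$T$ side by side at $p=\alpha r=\alpha\beta q$,
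as corners of $T$, $\alpha T$ and $\alpha\beta T$; the next triangle met is
$\alpha\beta\gamma T$.  So if $2\pi\theta$ is the sum of the angles of~$T$,
a neighborhood of~$v$ is a sector of angle $2\pi\theta$ (possibly
exceeding~$2\pi$) with its two radii identified, and $\alpha\beta\gamma$ is
a rotation about~$p$ through $\pm2\pi\theta$.

On any such sector, of angle $2\pi\rho$, let $w$ be a stereographic
coordinate centered at the apex.  Then $t=w^{1/\rho}$ maps the sector, with
its radii identified, bijectively onto a disc.  This gives a holomorphic
chart at the marked point, in which $\tau$ is a M\"obius transform
of~$t^\rho$.  By~(F3) we can now identify $X$ with ${\bf P}^1({\bf C})$,
placing $v$ at~$\infty$ and the midpoints at points $e_1,e_2,e_3$ with sum
zero.  Lemma~\ref{lem:recognize} completes the proof, with
$\ell=\theta-1/2$. \qed
\end{pf}

\section{Explicit Triples}
\label{sec:explicit}

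It remains to choose the half-turns.  Four triples of involutions suffice.
They are listed in Table~\ref{tab:triples}, where permutations are composed
from right to left.

\begin{table}[ht]
\caption{Four triples of involutions.  In every row, $\alpha\beta=(123)$.}
\label{tab:triples}
\begin{center}
\begin{tabular}{c|ccc|cc|c}
\hline
$\Gamma$ & $\alpha$ & $\beta$ & $\gamma$ & $\beta\gamma$ & $\gamma\alpha$
& $\alpha\beta\gamma$\\
\hline
$S_4$ & $(23)$ & $(13)$ & $(34)$ & $(134)$ & $(243)$ & $(1234)$\\
$S_4$ & $(23)$ & $(13)$ & $(12)(34)$ & $(1234)$ & $(1243)$ & $(134)$\\
$A_5$ & $(23)(45)$ & $(13)(45)$ & $(12)(34)$ & $(12354)$ & $(12453)$
& $(134)$\\
$A_5$ & $(23)(45)$ & $(13)(45)$ & $(14)(25)$ & $(15243)$ & $(14235)$
& $(14253)$\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{prop}
\label{prop:exist}
Each of the five alternatives in Theorem~\ref{thm:main} occurs, with either
sign.
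\end{prop}

\begin{pf}
In each row, identify $\Gamma$ with the rotation group of the octahedron or
icosahedron.  Use the last row twice, with $\alpha\beta\gamma$ a rotation
through $2\pi/5$ and through $4\pi/5$.  Both identifications are possible,
since conjugation by~$S_5$ permutes the $5$-cycles of~$A_5$ transitively.

None of the listed products has order two, so Proposition~\ref{prop:fold}
gives five Lam\'e operators with $G\le\Gamma$.  Modulo~$\bf Z$, their
values of $\ell+1/2$ are
\begin{displaymath}
\pm1/4,\ \pm1/3\quad(\Gamma=S_4),\qquad
\pm1/3,\ \pm1/5,\ \pm2/5\quad(\Gamma=A_5).
\end{displaymath}
Thus $\ell$ is congruent to $\pm1/4$, $\pm1/6$, $\pm1/6$, $\pm3/10$,
$\pm1/10$ respectively, and $2\ell\notin\bf Z$.  We conclude as
in~\cite[Sec.~3]{Maier04}: the order of $G$ is $24$ or~$60$ by
Theorem~\ref{thm:main}, and neither number divides the other, so
$G=\Gamma$.  Finally, replacing $\ell$ by $-1-\ell$ reverses the sign and
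leaves the operator unchanged. \qed
\end{pf}

The construction does not evaluate $B,g_2,g_3$, and the theorem does not
require them.  Examples with numerical coefficients can be found
in~\cite{Beukers04,Maier04}.

\section{The Weierstrass Form}
\label{sec:weier}

Each of the three generating loops of Section~\ref{sec:prelims} changes the
sign of~$y$.  So a word in these loops lifts to a closed loop on~$E$ iff
its length is even.  Every loop on $E\setminus\{O\}$ is homotopic to such a
lift, since it can be moved off the ordinary points $(e_i,0)$.  Therefore
$H=G(L_{\ell,B,g_2,g_3})$ consists of the elements of $G=G(L_{\ell,B})$
that can be written as words of even length in $a,b,c$.  As $d=abc$ has odd
length,
\begin{equation}
\label{eq:cosets}
G=H\cup dH.
\end{equation}
We can now prove the full result \cite[Thm.~5.1]{Maier04}.

\begin{thm}
\label{thm:weier}
The following are equivalent: all solutions of $L_{\ell,B,g_2,g_3}u=0$ are
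algebraic; $H$ is finite; all solutions of $L_{\ell,B}u=0$ are algebraic;
$G$ is finite.  If these conditions hold and $2\ell\notin\bf Z$, then one
of the following is true.
\begin{enumerate}
\item $H\cong A_4$, $G\cong S_4$, and $\ell\in{\bf Z}\pm1/4$.
\item $H=G\cong S_4$, and $\ell\in{\bf Z}\pm1/6$.
\item $H=G\cong A_5$, and $\ell$ lies in ${\bf Z}\pm1/10$, ${\bf Z}\pm1/6$
or ${\bf Z}\pm3/10$.
\end{enumerate}
Each of these five alternatives occurs.
\end{thm}

\begin{pf}
The two equations have the same solutions, and a function is algebraic over
${\bf C}(x,y)$ iff it is algebraic over ${\bf C}(x)$.
By~(\ref{eq:cosets}), $H$ is finite iff $G$ is.  So the equivalences follow
from Theorem~\ref{thm:main}.

Let $G$ be finite and $2\ell\notin\bf Z$.  We have seen that either
$G\cong S_4$ and $m\in\{3,4\}$, or $G\cong A_5$ and $m\in\{3,5\}$, where
$m$ is the order of~$d$.

If $m$ is odd, then $d=(abc)^{m+1}$ is a word of even length, so $H=G$
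by~(\ref{eq:cosets}).  In view of~(\ref{eq:orders}), this gives cases 2
and~3.

If $m=4$, then $G\cong S_4$ and $d$ is an odd permutation.  So either none
or two of $a,b,c$ are even.  An even involution lies in the Klein
four-group~$V$, and two of the three generators cannot lie in~$V$, since
$S_4/V\cong S_3$ is not cyclic.  Hence $a,b,c$ are all odd, and the words
of even length are exactly the even permutations.  So $H\cong A_4$, and
(\ref{eq:orders}) gives case~1.

The five alternatives are distinguished by $G$ and~$\ell$ alone, so all of
them occur by Proposition~\ref{prop:exist}. \qed
\end{pf}

\end{document}
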